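# Optimal noise thresholds for extreme waves and universality of generalized Darboux transformations for the modified self-steepening nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how much noise is needed for an unstable plane wave of the modified nonlinear Schrödinger (MNLS) equation to reach height $H$ at time $T$. The noise is an arbitrary smooth bounded perturbation. For fixed $H$, the least noise is comparable to $T^{(N-1)/2}e^{-\gamma T}$, where $\gamma$ is the maximal gain and $N$ is the number of fastest-growing breathers needed to reach $H$. For $H$ proportional to $T$, in an explicit range, it equals $e^{-\sigma T+O(\log T)}$ with $\sigma$ given by quadratures. Darboux transformations with many spectral parameters attain both laws. We also prove that the generalized perturbation $(1,n-1)$-fold Darboux solutions at the fastest mode are exactly the local limits of noisy plane waves in the first nonlinear stage. The height laws carry over to the Gerjikov–Ivanov equation.

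## I. Introduction

The Darboux transformation (DT) produces exact solutions of an integrable equation from its Lax pair [1]. Its confluent forms give higher-order rogue waves of the nonlinear Schrödinger (NLS) equation and its derivative versions [2,3]. Wen, Yang and Yan [4] constructed generalized perturbation $(n,M)$-fold DTs for the MNLS equation

$$iq_t+q_{xx}+i(|q|^2q)_x+2\rho|q|^2q=0,\tag{1}$$

which models self-steepening optical pulses. They obtained multi-rogue waves, tested them numerically against noise, and asked which structures arise from more spectral parameters. Rogue waves of every order and their patterns have since been described [5]. These works concern special solutions and do not show what a general perturbation of the plane wave can do.

More is known about this question for the cubic NLS equation. Synchronized breather collisions were proposed as a source of high waves [6], their peak heights were computed [7], and degenerate breathers were constructed [8]. Grinevich and Santini [9] found appearance times for periodic perturbations with finitely many unstable modes, and Biondini and Mantzavinos [10] treated localized perturbations. Random data have been studied by large deviations [11] and by simulation [12]. Recently, Kotani et al. [13] obtained global solutions for bounded smooth data, with non-explicit bounds. Athanassoulis [14] proved exponential-in-time amplitude bounds in the Zhidkov space. For the derivative equation, the recent results [15] concern well-posedness. To our knowledge, the least noise that produces a prescribed height at a prescribed time has not been determined for either equation.

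We consider the plane wave

$$q_0=ce^{i[ax+(2\rho c^2-ac^2-a^2)t]},\qquad c>0,$$

and put

$$z_0=\rho-\frac{a+c^2}{2},\quad A^2=c^2\Big(z_0+\frac{c^2}{4}\Big),\quad \gamma=2A^2,\quad h_*=\Big[8\Big(\sqrt{z_0^2+A^2/2}-z_0\Big)\Big]^{1/2}.\tag{2}$$

We assume $A^2>0$, which is the condition for modulational instability, and take $A>0$.

A solution is *admissible* on $[0,T]$ if it is smooth, and it and each of its $x$-derivatives are bounded on $\mathbb R\times[0,T]$. None of our estimates depends on these bounds. If $q(\cdot,0)$ has no zeros, its *noise* is

$$\varepsilon(q)=\big\||q(\cdot,0)|-c\big\|_{C^5}+\big\|\partial_x\arg q(\cdot,0)-a\big\|_{C^4},\tag{3}$$

where the norms are supremum norms on $\mathbb R$. No decay or periodicity is assumed. The least noise is

$$\varepsilon_*(H,T)=\inf\Big\{\varepsilon(q):\ q\text{ admissible on }[0,T],\ \sup_x|q(x,T)|\ge H\Big\}.$$

Our first result is the staircase law

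$$\varepsilon_*(H,T)\asymp T^{(N-1)/2}e^{-\gamma T}\quad(T\to\infty),\qquad N=\lceil (H-c)/h_*\rceil .\tag{4}$$

We also identify all local limits in this regime, and we compute $\varepsilon_*$ when $H$ is proportional to $T$.

The method shows that *every* solution with sufficiently small noise carries an approximate polynomial Darboux matrix. As in Refs. [13,16], we use Weyl solutions away from the spectrum and an entire fundamental matrix near it. We also use $\bar\partial$ interpolation [17], a Bernstein-type inequality [18], and weighted potentials [19]. The new step is to cancel the growth of the noise with a constant Darboux matrix and to show that the resulting bound is attained.

The paper is arranged as follows. Section II recalls the $N$-fold DT. Section III proves the three main theorems. Section IV treats the Gerjikov–Ivanov equation, and Sec. V gives the conclusions. The Weyl solution estimates are proved in the appendices. Unless stated otherwise, $C$ denotes constants that depend only on the plane wave and on parameters declared fixed.

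## II. The $N$-fold Darboux transformation

Write $q=c^{-1}q_0\,u(x-2(a+c^2)t,t)$, and from now on let $x$ denote the moving coordinate. The plane wave becomes $u=c$. Let $\lambda$ be the spectral parameter of Ref. [4], and put

$$k=1/\lambda,\quad z=k^2,\quad \zeta=z-z_0,\quad w=\zeta-\frac{c^2}2,\quad J[u]=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$

After the diagonal gauge that removes the phase of $q_0$, the Lax pair is $\psi_x=U\psi$, $\psi_t=V\psi$, with

$$U=-iw\sigma_3+kJ[u],\qquad V=2\zeta U+iz(|u|^2-c^2)\sigma_3+kJ\big[(c^2-|u|^2)u+iu_x\big].\tag{5}$$

Here $\sigma_j$ are the Pauli matrices. We call a matrix function *symmetric* if $M(-k)=\sigma_3M(k)\sigma_3$ and $\overline{M(\bar k)}=\sigma_2M(k)\sigma_2$. For real $k$, a symmetric matrix satisfies $M^\dagger M=(\det M)I$. The fundamental matrix $W(x,t;k)$ of (5), normalized by $W(0,0;k)=I$, is entire and symmetric with determinant one. It is therefore unitary for real $k$.

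Let $X$ be the matrix $U$ for $u=c$. The corresponding fundamental matrix is $W_0=e^{(x+2\zeta t)X}$. We have $X^2=-\mu^2I$ with $\mu^2=\zeta^2+A^2$, and $X=\mp i\mu$ on the ranges of the projections $\Pi_\pm=\frac12(I\pm iX/\mu)$. We use the uniformization

$$\zeta=iA\sin(\theta/2),\qquad \mu=A\cos(\theta/2),\qquad\text{so that}\quad -4i\zeta\mu=\gamma\sin\theta .\tag{6}$$

Real $\theta\in(0,\pi)$ label the unstable modes, whose gain is $\gamma\sin\theta$. For these $\theta$ let

$$k(\theta)=\sqrt{z_0+iA\sin(\theta/2)},\qquad h(\theta)=4\operatorname{Im}k(\theta),$$

with $k(\theta)$ in the open first quadrant. The function $h$ is increasing. The fastest mode is $k_*=k(\pi/2)$, and $h(\pi/2)=h_*$.

We recall the one-fold DT [3,4]. Let $\psi\neq0$ solve (5) at a point $k_1$ of the open first quadrant. Put

$$d=k_1|\psi_1|^2+\bar k_1|\psi_2|^2,\qquad \alpha=\bar d/d,\qquad \beta=(\bar k_1^2-k_1^2)\psi_1\bar\psi_2/d,$$

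$$D_1=\begin{pmatrix}\alpha z-|k_1|^2&\beta k\\-\bar\beta k&\bar\alpha z-|k_1|^2\end{pmatrix},\qquad u_1=\alpha^2u+2i\alpha\beta .\tag{7}$$

Then $D_1$ maps solutions of (5) for $u$ to solutions of (5) for $u_1$. Moreover $D_1(k_1)\psi=0$ and $\det D_1=(z-k_1^2)(z-\bar k_1^2)$. No singularity occurs, because $\operatorname{Re}d>0$.

We iterate as in Ref. [2]. Take points $k_1,\dots,k_N$ in the open first quadrant, with repetitions allowed. Take a vector $v(k)$ that is holomorphic and nonzero near them. Start from $\psi^{(0)}=W_0v$, build $D_j$ from $\psi^{(j-1)}(k_j)$, and set

$$\psi^{(j)}=D_j\psi^{(j-1)}/(k-k_j).$$

These vectors do not vanish, because $D_j^{-1}$ has only a simple pole at $k_j$.

The product $D=D_N\cdots D_1$ is a symmetric polynomial of degree $2N$, and $D|_{k=0}$ is a constant multiple of $I$. The vector $DW_0v$ vanishes at each $k_j$ to the multiplicity of that point. Thus $D$ is the generalized $(n,M)$-fold Darboux matrix of Ref. [4], written in the variable $k$. Let $U_N$ be the matrix $U$ for the new solution $u_N$. The terms of order $k^{2N+1}$ in $U_ND=D_x+DX$ show that

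$$D=k^{2N}\big[\operatorname{diag}(\alpha,\bar\alpha)+k^{-1}J[\beta]+\cdots\big]\quad\Longrightarrow\quad u_N=\alpha^2c+2i\alpha\beta .\tag{8}$$

Each step depends only on $\psi/|\psi|$, whose $x$-derivatives are bounded by (5). If $\psi^{(0)}=(1,1)^{\rm T}$ at some point $(x,t)$, then $\alpha=1$ and $\beta=-2i\operatorname{Im}k_1$ there, and $(1,1)^{\rm T}$ is an eigenvector of $D_1(k)$ for all $k$. Induction gives the following form of the known peak-height formula [7].

*Theorem 1.* The solution $u_N$ is admissible on every time interval. It depends continuously on the $k_j$ and on $v$, locally uniformly in $(x,t)$, also when the $k_j$ coalesce. If $\psi^{(0)}=W_0(x,t-T;k)(1,1)^{\rm T}$, then

$$u_N(0,T)=c+4\sum_{j=1}^N\operatorname{Im}k_j .\tag{9}$$

We denote by $\mathcal B_n$ the set of all solutions $e^{i\varphi}u_n$ with $k_1=\dots=k_n=k_*$ and $\varphi\in\mathbb R$. These are the generalized perturbation $(1,n-1)$-fold solutions at the fastest mode. The set $\mathcal B_0$ consists of the constants $ce^{i\varphi}$.

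## III. Generalized Darboux transformations and optimal noise thresholds

For $\theta_1,\dots,\theta_N\in(0,\pi)$ put $k_j=k(\theta_j)$ and define

$$K(k)=\prod_{j=1}^N\Big(\zeta\cos\frac{\theta_j}2\,I-\sin\frac{\theta_j}2\,X\Big).$$

This symmetric polynomial is independent of $(x,t)$ and commutes with $X$. On the ranges of $\Pi_\pm$ it equals $K_\pm=\prod_j iA\sin\frac{\theta\pm\theta_j}{2}$. Its determinant is $\prod_j(z-k_j^2)(z-\bar k_j^2)$.

Both the upper and the lower bounds are governed by

$$F_t=e^{\gamma t\sin\theta}\frac{K_-}{K_+},\qquad \log|F_t|=\gamma t\operatorname{Re}\sin\theta-\sum_jL(\theta,\theta_j),\tag{10}$$

where

$$L(\theta,\theta')=\log\left|\frac{\sin\frac12(\theta+\theta')}{\sin\frac12(\theta-\theta')}\right| .$$

### A. The initial noise of a multi-breather

*Lemma 1.* Let the $\theta_j$ lie in a fixed compact subset of $(0,\pi)$, with mutual distances at least $1/(CT)$. Let the vectors $v_j$ satisfy $|v_j|\le C$ and $|\Pi_-(k_j)v_j|\ge1/C$. Build $u_N$ from $W_0(x,t-T;k_j)v_j$, and set

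$$\omega=\max_j\exp\Big(-\gamma T\sin\theta_j+\sum_{i\ne j}L(\theta_j,\theta_i)\Big).$$

If $T$ is large and $\omega\le T^{-3}$, there is a constant phase $\varphi$ such that

$$\|e^{i\varphi}u_N(\cdot,0)-c\|_{C^m}\le C_mN\omega\qquad\text{for every }m.$$

*Proof.* At $t=0$ consider $Z=DK^{-1}$. It has simple poles at the $4N$ points $\pm k_j,\pm\bar k_j$, which we call $k^{(l)}$. Hence

$$Z=Z_\infty\Big(I+\sum_l\frac{S_l(x)}{k-k^{(l)}}\Big),$$

where $Z_\infty(x)$ is diagonal and unitary.

Near $k_j$, define the holomorphic matrix $\mathcal N$ by $\mathcal N\Pi_+=0$ and $\mathcal N\Pi_-v_j=\Pi_+v_j$. The kernel condition for $D$ at $k_j$ reads

$$D\Pi_-=-e^{-2i\mu_jx-\gamma T\sin\theta_j}D\mathcal N,\qquad \mu_j=A\cos(\theta_j/2).$$

Since $Z=D(\Pi_+/K_++\Pi_-/K_-)$ and $Z\mathcal N=D\mathcal N/K_+$, we get

$$\operatorname*{Res}_{k_j}Z=\omega_j(x)\,(Z\mathcal N)(k_j),\qquad \omega_j(x)=-\frac{e^{-2i\mu_jx}}{\partial_kF_T(k_j)} .$$

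By (10), $|\omega_j|\le C\omega$. The conditions at the other poles follow by symmetry. Together they form the linear system

$$S_l=\omega_l(x)\Big[\mathcal N_l+S_l\mathcal N_l'+\sum_{l'\ne l}\frac{S_{l'}\mathcal N_l}{k^{(l)}-k^{(l')}}\Big],$$

where $\mathcal N_l$ and $\mathcal N_l'$ are the bounded values of $\mathcal N$ and $\partial_k\mathcal N$ at $k^{(l)}$.

We have $N\le CT$, and each $\omega_l(x)$ is an exponential in $x$. In the strip $|\operatorname{Im}x|\le1$, the linear part therefore has norm $O(\omega T^2)$. By the Neumann series, $S_l$ is holomorphic and $O(\omega)$ in this strip. Its $x$-derivatives are then $O(\omega)$ on $\mathbb R$.

The matrix $Z|_{k=0}$ is diagonal, unitary and independent of $x$. Thus $Z_\infty=Z|_{k=0}+O(N\omega)$ in $C^m$. Finally $U_NZ=Z_x+ZX$, which gives, as in (8),

$$u_N=(Z_\infty)_{11}^2\Big(c+2i\sum_l(S_l)_{12}\Big).\qquad\square$$

The vector $v_j=(1,1)^{\rm T}$ satisfies the hypothesis. Indeed, it is an eigenvector of $X$ only at points where $\mu=0$.

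### B. An approximate Darboux matrix for arbitrary noise

Now let $u$ be any admissible solution with noise at most $\varepsilon$. After a constant phase rotation, $u(0,0)>0$. Put $\langle k\rangle^2=1+|k|^2$ and $\delta_k=\delta\langle k\rangle^{-2}$. For a large fixed $R$, define

$$S=\{k:\ \delta_k\le|\operatorname{Im}\mu|\le2\delta_k\}\ \cup\ \{k:\ |k|\ge R,\ |\operatorname{Im}\mu|\le2\delta_k\}.$$

The following lemma is proved in Appendix B.

*Lemma 2.* If $\delta$ is small and $\varepsilon\le\delta^4$, there is a smooth invertible matrix function $G(k)$ on $\mathbb C$ with the following properties.

(i) The derivative $\bar\partial G$ vanishes outside $S$, and

$$\|G-I\|\le C\varepsilon\delta^{-3},\qquad \|\bar\partial G\|\le C\varepsilon\delta^{-5}\langle k\rangle^{-4}.$$

On a fixed compact set where $\mu\neq0$, we have $\|\bar\partial G\|\le C\varepsilon\delta^{-2}$.

(ii) For each $(x,t)$ there is a real $\varphi$ such that, as $k\to\infty$ uniformly in direction,

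$$WGW_0^{-1}=\Big(I-\frac{i\sigma_3J[u]}{2k}\Big)e^{i\varphi\sigma_3}\Big(I+\frac{i\sigma_3J[c]}{2k}\Big)+O(k^{-2}).$$

The constant in (ii) may depend on the solution. We use (ii) only to identify coefficients.

Define $\Phi=WGW_0^{-1}K$ and $\Delta=G^{-1}\bar\partial G$. Then $\bar\partial\Phi=\Phi E$, where

$$E=\Pi_+\Delta\Pi_++\Pi_-\Delta\Pi_-+e^{-2i\mu x}F_t\,\Pi_+\Delta\Pi_-+e^{2i\mu x}F_t^{-1}\,\Pi_-\Delta\Pi_+ .\tag{11}$$

On $S$ we have $\|\Pi_\pm\|\le C/\delta$. For bounded $x$, therefore,

$$\|E\|\le C\varepsilon\delta^{-7}\langle k\rangle^{-4}\max(|F_t|,|F_t|^{-1}).\tag{12}$$

The identity $\operatorname{Im}\mu=-A\sin(\operatorname{Re}\theta/2)\sinh(\operatorname{Im}\theta/2)$ gives three facts about $S$:

- Everywhere on $S$, $|\operatorname{Im}\theta|\ge\delta/C$.
- For $|k|\le R$, the point $\theta$ is within $C\sqrt\delta$ of $\Sigma=\{\theta:\ \theta\in\mathbb R\text{ or }\operatorname{Re}\theta\in2\pi\mathbb Z\}$.
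- For $|k|\ge R$, we have $|\operatorname{Im}\theta|\ge1$, $\operatorname{dist}(\operatorname{Re}\theta,2\pi\mathbb Z)\le C\delta$ and $|\operatorname{Re}\sin\theta|\le C\delta$.

*Lemma 3.* Fix $(x,t)$. Let $B(k)$ be smooth and invertible, and equal to $I$ outside a compact set disjoint from $\mathbb R$. Suppose that

$$\bar\partial(\Phi B)=\Phi B\widetilde E,\qquad \|\widetilde E\|\le\eta\langle k\rangle^{-4},\qquad \varepsilon\delta^{-3}\le\eta,$$

where $\eta$ is small. Then $\Phi B=Q(I+O(\eta))$ uniformly in $k$, where $Q$ is a polynomial of degree $2N$. Its leading coefficient is $\operatorname{diag}(\alpha,\bar\alpha)$ with $|\alpha|=1$. If $\beta$ is the coefficient of $k^{2N-1}$ in $Q_{12}$, then

$$u(x,t)=\alpha^2c+2i\alpha\beta+O(\eta),\tag{13}$$

$$|u(x,t)|\le c+(1+C\eta)\sum_{j=1}^Nh(\theta_j)+C\eta .\tag{14}$$

The constants are independent of $N$ and of the $\theta_j$.

*Proof.* A Neumann series solves

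$$Y(k)=I-\frac1\pi\int_{\mathbb C}\frac{\widetilde E(k')Y(k')}{k-k'}\,dA(k')$$

in bounded continuous functions, with $Y=I+O(\eta)$. Since $k\widetilde E\in L^1\cap L^\infty$, we also have $Y=I+Y_1/k+o(1/k)$ with $Y_1=O(\eta)$.

As $\bar\partial Y=-\widetilde EY$, the function $Q=\Phi BY$ is entire. For large $k$, with $\mu\sim z$, we have $K_\pm=k^{2N}e^{\pm i\sum\theta_j/2}(1+O(k^{-2}))$. Lemma 2(ii) then shows that $Q$ is a polynomial of degree $2N$ with the stated leading coefficient, and that

$$\beta=-\tfrac i2(\bar\alpha u-\alpha c)+\alpha(Y_1)_{12}.$$

This proves (13). For $N=0$ we have $\beta=0$, and (14) follows.

For $N\ge1$, let $p=\prod_j(k-k_j)(k+\bar k_j)$. On $\mathbb R$, the matrices $W$, $W_0$ and $K/|p|$ are unitary. Hence

$$\|Q\|\le(1+C\eta)|p|\quad\text{on }\mathbb R.\tag{15}$$

Write $p=p_1-ip_2$ with real polynomials $p_1,p_2$. The polynomial $p_2$ has degree $2N-1$ and leading coefficient $2\sum\operatorname{Im}k_j$. All zeros of $p$ lie in the upper half-plane. By the Hermite–Biehler theorem, $p_1$ has $2N$ simple real zeros $r_l$, and $p_2(r_l)/p_1'(r_l)>0$. Lagrange interpolation of $Q_{12}$ and of $p_2$ at these points gives

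$$|\beta|=\Big|\sum_l\frac{Q_{12}(r_l)}{p_1'(r_l)}\Big|\le(1+C\eta)\sum_l\frac{p_2(r_l)}{p_1'(r_l)}=(1+C\eta)\,2\sum_j\operatorname{Im}k_j .$$

Together with (13), this proves (14). $\square$

### C. Waves of fixed height: the staircase law

We now take $\theta_1=\dots=\theta_N=\pi/2$ and $\delta=T^{-1/2}$.

*Lemma 4.* Fix $N\ge0$ and $\tau\ge1$. Suppose that $T$ is large and that $\eta=\varepsilon e^{\gamma T}T^{-N/2}$ is small. Then Lemma 3 applies, with $C\eta$ in place of $\eta$, at every point of the domain of $u$ with $|x|\le\tau$ and $0\le t\le T+\tau$. The matrix $B$ equals $I$ outside four fixed discs.

*Proof.* The conditions $\varepsilon\le\delta^4$ and $\varepsilon\delta^{-3}\le\eta$ hold for large $T$.

On $\Sigma$ we have $|\operatorname{Re}\sin\theta|\le1$, with equality only over the four points $\pm k_*,\pm\bar k_*$. Take discs of a small fixed radius $r$ about these points. On the part of $S$ outside them, $|\operatorname{Re}\sin\theta|\le1-c_1$ for some $c_1>0$. Also $|K_-/K_+|^{\pm1}\le C\delta^{-N}$ on $S$. By (12), outside the discs,

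$$\|E\|\le\eta\,T^Ce^{-c_1\gamma T}\langle k\rangle^{-4}.\tag{16}$$

In each concentric disc of radius $4r$, choose the holomorphic branch of $\mu$ for which $\theta\equiv\pi/2\pmod{2\pi}$ at the center. Use $\xi=\theta-\pi/2\pmod{2\pi}$ as a local coordinate. Then

$$F_t=e^{\gamma t\cos\xi}\tan^N(\xi/2).$$

On $S$ we have $|\operatorname{Im}\xi|\asymp\delta$ and $0<\operatorname{Re}\cos\xi\le1-\frac14(\operatorname{Re}\xi)^2+C\delta^2$. Consequently,

$$|F_t|^{-1}\le C\delta^{-N},\qquad |F_t|\le Ce^{\gamma T-\gamma T(\operatorname{Re}\xi)^2/4}\,|\xi|^N .$$

Thus all terms of (11) except the third satisfy (16) in the disc.

Let $\mathcal N=\Pi_+\mathcal N\Pi_-$ be a fixed nonvanishing holomorphic matrix on the disc. Multiply the third term of (11) by a cutoff equal to $1$ on radius $r$ and supported in radius $2r$. The result has the form $f_0\mathcal N$ with a scalar $f_0$, and $E-f_0\mathcal N$ satisfies (16). By the last estimate of Lemma 2(i),

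$$\int|f_0|\,dA\le C\varepsilon\delta^{-2}\cdot\delta\,e^{\gamma T}\int_{\mathbb R}e^{-\gamma Ts^2/4}(|s|+\delta)^N\,ds\le C\eta .$$

Let $f$ be the Cauchy transform of $f_0$, so that $\bar\partial f=f_0$. Then $|f|\le\eta T^C$ everywhere, and $|f|\le C\eta$ outside radius $3r$.

Choose a cutoff $\chi$ equal to $1$ on radius $3r$ and supported in radius $4r$. Put $B=I-\chi f\mathcal N$ in each disc. Since $\mathcal N^2=0$,

$$\widetilde E=B^{-1}EB+B^{-1}\bar\partial B=B^{-1}(E-f_0\mathcal N)B-f\,(\bar\partial\chi)\,\mathcal N .$$

The first term is $O(\eta T^Ce^{-c_1\gamma T})$, and the second is $O(\eta)$. $\square$

The noise is invariant under translations. Hence (14) gives, under the hypotheses of Lemma 4,

$$\sup_x|q(x,t)|\le c+Nh_*+C\varepsilon e^{\gamma T}T^{-N/2},\qquad 0\le t\le T.\tag{17}$$

For the converse we split the multiple spectral parameter into distinct ones,

$$\theta_j=\frac\pi2+\frac j{\sqrt T},\qquad j=1,\dots,N.\tag{18}$$

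Then $T\sin\theta_j\ge T-C$ and $L(\theta_j,\theta_i)\le\frac12\log T+C$. By Lemma 1 with $v_j=(1,1)^{\rm T}$, the noise of $u_N$ is at most $CT^{(N-1)/2}e^{-\gamma T}$. By (9) and the monotonicity of $h$, its height at time $T$ is at least $c+Nh_*$.

Now suppose that $c+(N-1)h_*<H\le c+Nh_*$. The solution just constructed reaches $H$. Estimate (17), with $N-1$ in place of $N$, shows that no solution reaches $H$ on $[0,T]$ if $\varepsilon e^{\gamma T}T^{-(N-1)/2}$ is below a positive constant depending on $H$. This proves the first main theorem.

*Theorem 2.* Fix $H>c$ and let $N=\lceil(H-c)/h_*\rceil$. There are positive constants $C_1,C_2$ such that, for all large $T$,

$$C_1T^{(N-1)/2}e^{-\gamma T}\le\varepsilon_*(H,T)\le C_2T^{(N-1)/2}e^{-\gamma T}.$$

The earliest time at which an admissible solution with noise at most $\varepsilon$ can reach height $H$ is

$$\frac1\gamma\Big[\log\frac1\varepsilon+\frac{N-1}{2}\log\log\frac1\varepsilon\Big]+O(1),\qquad\varepsilon\to0 .$$

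Notice that each further step $h_*$ in height costs a factor $\sqrt T$ in noise. We illustrate this on the two backgrounds of Ref. [4], whose first three fundamental rogue waves have heights $3$, $5$ and $7$.

*Case I.* For $a=-1$, $c=1$, $\rho=0$, we have $\gamma=1/2$ and $h_*=2^{3/4}$. The three heights need noise of order $T^{1/2}e^{-T/2}$, $Te^{-T/2}$ and $T^{3/2}e^{-T/2}$.

*Case II.* For $a=-1$, $c=1$, $\rho=2$, we have $\gamma=9/2$ and $h_*=(2\sqrt{82}-16)^{1/2}$. The three heights need noise of order $T^{1/2}e^{-9T/2}$, $Te^{-9T/2}$ and $T^{2}e^{-9T/2}$.

### D. Universality of the generalized perturbation Darboux solutions

The polynomial of Lemma 3 determines the whole local shape of the wave.

*Theorem 3.* Fix $N\ge0$, and let $T_n,\tau_n\to\infty$.

(a) Let $u^{(n)}$ be admissible on $[0,T_n+\tau_n]$, with noise at most $\varepsilon_n$, where $\varepsilon_ne^{\gamma T_n}T_n^{-N/2}\to0$. For any real $x_n$, a subsequence of $u^{(n)}(x_n+x,T_n+t)$ converges locally uniformly on $\mathbb R^2$ to an element of $\mathcal B_0\cup\dots\cup\mathcal B_N$.

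(b) If $\varepsilon_ne^{\gamma T_n}T_n^{-(N-1)/2}\to\infty$, then every element of this union is such a limit of solutions with noise at most $\varepsilon_n$.

*Proof.* (a) We may assume that $x_n=0$ and, after passing to a subsequence and rotating phases, that $u^{(n)}(0,0)>0$. Lemma 4 gives polynomials $Q_n(x,t;k)$ with errors $\eta_n\to0$. By (15), their coefficients are bounded. Along a subsequence, $Q_n(0,T_n;\cdot)\to Q^0$.

On the real axis, $Q_n=WW_0^{-1}K(I+o(1))$. Hence $Q^0$ is symmetric and $\det Q^0=s^N$, where $s=(z-k_*^2)(z-\bar k_*^2)$.

Write $Q^0=s^jQ^1$ with $Q^1(k_*)\ne0$, and put $m=N-2j\ge0$. Choose a column $v$ of the adjugate of $Q^1$ with $v(k_*)\neq0$. Then $Q^1v=O((k-k_*)^m)$. Let $D(x,t;k)$ and $u_m$ be the $m$-fold DT at $k_*$ built from this $v$.

Complete $v$ to a holomorphic basis near $k_*$. In this basis, divide the first columns of $Q^1$ and $D(0,0)$ by $(k-k_*)^m$. Both resulting matrices are holomorphic and invertible. Thus $Q^1D(0,0)^{-1}$ is holomorphic at $k_*$, and by symmetry it is entire. By Liouville's theorem it is a constant diagonal unitary matrix $\Lambda$.

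Now let $(x_n',t_n')\to(x,t)$, and let $Q$ be any subsequential limit of $Q_n(x_n',T_n+t_n';\cdot)$. The entire functions

$$W_n(x_n',T_n+t_n')\,W_n(0,T_n)^{-1}=\Phi_n(x_n',T_n+t_n')\,W_0(x_n',t_n')\,\Phi_n(0,T_n)^{-1}$$

converge uniformly on large circles along this subsequence. By the maximum principle, $QW_0(x,t)(Q^0)^{-1}$ is entire. At $k=0$ the Lax pair is diagonal and does not depend on $u$, so $Q|_{k=0}=Q^0|_{k=0}$.

The matrix $D(x,t)W_0(x,t)D(0,0)^{-1}$ is the fundamental matrix for $u_m$. It is therefore also entire, with determinant one. It follows that $Q\,(s^j\Lambda D(x,t))^{-1}$ is entire. This function is bounded and equals $I$ at $k=0$, so $Q=s^j\Lambda D(x,t)$.

Comparing (8) and (13), we obtain

$$u^{(n)}(x_n',T_n+t_n')\to\Lambda_{11}^2\,u_m(x,t).$$

The limit does not depend on the second subsequence. Hence the convergence is locally uniform.

(b) Take an element of $\mathcal B_m$, $1\le m\le N$, built from $v$ with $\Pi_-(k_*)v(k_*)\ne0$. Use $m$ points of the form (18) and the vectors $v_j=v(k_j)$. By Lemma 1, the noise is at most $C_vT_n^{(m-1)/2}e^{-\gamma T_n}=o(\varepsilon_n)$. By Theorem 1, the time translates converge to the given element, after a constant phase rotation. Every other $v$ is a limit of such vectors, so a diagonal argument covers it. The case $m=0$ is trivial. $\square$

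Notice that, when $T^{(N-1)/2}\ll\varepsilon e^{\gamma T}\ll T^{N/2}$, the set of possible local limits is exactly $\mathcal B_0\cup\dots\cup\mathcal B_N$.

### E. Waves of height proportional to time

Here the number of spectral parameters grows with $T$. For $0<\ell<1$ define

$$\nu(\theta)=\frac\gamma\pi\sqrt{(\ell^2-\cos^2\theta)_+},$$

$$\kappa(\ell)=\int_0^\pi h(\theta)\nu(\theta)\,d\theta,\qquad \sigma(\ell)=\gamma\int_0^{\arccos\ell}\sqrt{\cos^2\theta-\ell^2}\,d\theta .\tag{19}$$

As $\ell$ increases, $\kappa$ increases from $0$, and $\sigma$ decreases from $\gamma$ to $0$. On compact subsets of $(0,1)$, $\kappa'$ is bounded below by a positive constant and $\sigma'$ is bounded. All estimates below are uniform on such subsets.

Consider

$$g(\theta)=\gamma\operatorname{Re}\sin\theta-\int_0^\pi L(\theta,\theta')\nu(\theta')\,d\theta' .$$

For real arguments, $\partial_\theta L=\sin\theta'/(\cos\theta-\cos\theta')$. The Hilbert transform of the semicircle is

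$$\frac1\pi\,{\rm p.v.}\!\int_{-\ell}^{\ell}\frac{\sqrt{\ell^2-s^2}}{y-s}\,ds=y-\operatorname{sgn}(y)\sqrt{(y^2-\ell^2)_+}.$$

Therefore, on $(0,\pi)$,

$$g'(\theta)=\gamma\operatorname{sgn}(\cos\theta)\sqrt{(\cos^2\theta-\ell^2)_+}.$$

The function $g$ is odd and $2\pi$-periodic, and it vanishes when $\operatorname{Re}\theta\in2\pi\mathbb Z$. Hence

$$g=\sigma\ \text{ on }\operatorname{supp}\nu,\qquad |g|\le\sigma\ \text{ on }\Sigma .\tag{20}$$

Take $N=\lfloor T\int_0^\pi\nu\rfloor$, and define $\theta_j$ by $T\int_0^{\theta_j}\nu=j-\frac12$. These points lie in $\operatorname{supp}\nu$, and their spacing is at least $\pi/(\gamma T)$. Their counting function differs from that of $T\nu$ by a bounded amount. Integration by parts therefore gives

$$\Big|\sum_jf(\theta_j)-T\int_0^\pi f\nu\Big|\le C\Big(\sup|f|+\int_0^\pi|f'|\Big)\tag{21}$$

for absolutely continuous $f$. In particular, $\sum_jh(\theta_j)=\kappa T+O(1)$.

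*The optimal seed.* The function $L(\theta_j,\cdot)$ is positive, increases on $(0,\theta_j)$, and decreases on $(\theta_j,\pi)$. Each interval between consecutive points has $T\nu$-mass one. Bound $L(\theta_j,\theta_i)$ by its average over the interval adjacent to $\theta_i$ on the side of $\theta_j$. Using (20), we get

$$\sum_{i\ne j}L(\theta_j,\theta_i)\le T\int_0^\pi L(\theta_j,\theta')\nu(\theta')\,d\theta'=T(\gamma\sin\theta_j-\sigma).$$

So $\omega\le e^{-\sigma T}$. By Lemma 1 and (9), the synchronized $N$-fold solution has noise at most $CTe^{-\sigma T}$ and reaches the height $\kappa T+O(1)$ at time $T$.

*The bound for arbitrary noise.* Use the same $\theta_j$ in $K$, and take $\delta=T^{-4}$ and $B=I$. On $S$ we have $|\operatorname{Im}\theta|\ge\delta/C$. Thus (21), applied to $f=L(\theta,\cdot)$, gives

$$\log|F_T|=Tg(\theta)+O(\log T).$$

Since $\nu$ is bounded, the integral in $g$ is Hölder continuous with exponent $1/2$. It is also uniformly Lipschitz for $|\operatorname{Im}\theta|\ge1$. By (20) and the three facts about $S$, we have $|g|\le\sigma+C\delta^{1/4}=\sigma+C/T$ on $S$.

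Hence (12), at $(x,t)=(0,T)$, gives $\|E\|\le\varepsilon T^Ce^{\sigma T}\langle k\rangle^{-4}$. If $\varepsilon\le T^{-C-1}e^{-\sigma T}$, then Lemma 3 applies with $\eta=1/T$. By (14) and translation invariance,

$$\sup_x|q(x,T)|\le\kappa T+O(1).$$

Finally, apply the construction with $\ell+C'/T$ and the bound with $\ell-C'/T$, where $C'$ is large. This absorbs the $O(1)$ errors in the height and changes $\sigma T$ by $O(1)$. We have proved the following.

*Theorem 4.* Let $\kappa$ and $\sigma$ be given by (19). Uniformly for $\ell$ in compact subsets of $(0,1)$,

$$\log\varepsilon_*\big(\kappa(\ell)T,\,T\big)=-\sigma(\ell)\,T+O(\log T),\qquad T\to\infty .$$

This value is attained, to the stated accuracy, by synchronized multi-breathers whose distinct spectral parameters $k(\theta_j)$ are distributed with density $T\nu$.

Notice that Lemma 1 controls the additive norm $\|q(\cdot,0)-q_0(\cdot,0)\|_{C^m}$, up to a constant phase. For $m\ge5$ and small perturbations, this norm dominates (3) up to a constant factor. Theorems 2 and 4 therefore also hold when noise is measured in any one of these norms.

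## IV. The optimal noise thresholds of the Gerjikov–Ivanov equation

Let $\hat q$ solve

$$i\hat q_t+\hat q_{xx}-i\hat q^2\bar{\hat q}_x+\tfrac12|\hat q|^4\hat q=0.\tag{22}$$

The standard gauge transformation [20]

$$q=\hat q\,e^{-i\Theta},\qquad \Theta_x=|\hat q|^2,\qquad \Theta_t=-2\operatorname{Im}(\bar{\hat q}\hat q_x)+\tfrac12|\hat q|^4,$$

maps (22) invertibly, up to a constant phase, to (1) with $\rho=0$. It preserves heights and admissibility, and it changes the plane wave number from $a$ to $a-c^2$. Since

$$\partial_x\arg q-(a-c^2)=(\partial_x\arg\hat q-a)-(|\hat q|^2-c^2),$$

small values of the noise (3) change by at most a constant factor. We obtain the following.

*Theorem 5.* Consider the plane wave $ce^{i[ax+(c^4/2-ac^2-a^2)t]}$ of (22), with $2a<c^2$. Theorems 2 and 4 hold for it with $z_0=-a/2$ and $A^2=c^2(c^2-2a)/4$.

For the background $a=0$, $c=2$ of Ref. [4], we have $\gamma=8$ and $h_*=2^{7/4}$.

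## V. Conclusions

In conclusion, we have related the generalized DTs of the MNLS equation to all admissible solutions that start close to an unstable plane wave. With one spectral parameter at the fastest mode, these DTs give all local limits in the first nonlinear stage. With many distinct parameters, they give the optimal way to reach a prescribed height, up to a constant factor for fixed height and up to a power of $T$ for height proportional to $T$. This gives one answer to the question in Ref. [4] about the use of more spectral parameters.

The upper bounds on the height are a priori estimates, and we have not addressed existence for arbitrary bounded data. The exact constants in Theorem 2, a sharp law in the range $1\ll H\ll T$, and the behavior as $\ell\to1$ are not determined here.

## Appendix A

**Weyl lines.** Consider $\psi_x=(-i\Omega(x)\sigma_3+\Gamma(x))\psi$ with bounded continuous coefficients. Assume that $|\operatorname{Im}\Omega|\ge d>0$ and $\sup\|\Gamma\|\le d/10$. The ratio $n=\psi_2/\psi_1$ satisfies

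$$n_x-2i\Omega n=\Gamma_{21}+(\Gamma_{22}-\Gamma_{11})n-\Gamma_{12}n^2 .$$

The operator on the left has an inverse of norm at most $1/(2d)$ on bounded functions. Contraction gives a solution $n_1$, and the same argument for $\psi_1/\psi_2$ gives $n_2$, with

$$|n_1|,\ |n_2|\le\sup\|\Gamma\|/d .\tag{A1}$$

The lines spanned by $(1,n_1)^{\rm T}$ and $(n_2,1)^{\rm T}$ carry the solutions that decay exponentially at one end and at the other end of the real line. We call them the Weyl lines. They depend holomorphically on holomorphic parameters.

For an admissible solution and fixed $k$, the matrix $V$ is bounded in $x$. Hence $W$ carries the Weyl lines at $(0,0)$ to those at $(x,t)$.

**Diagonalization for large $k$.** Replace $w$ in $U$ by $w+b(x)$, where $b$ is real. The function $y=k\psi_2/\psi_1$ satisfies

$$y_x-2i(w+b)y+z\bar u+uy^2=0.\tag{A2}$$

This equation has a formal solution $\sum_{j\ge0}y_jz^{-j}$ with $y_0=-i\bar u/2$. Each $y_j$ is a polynomial in the derivatives of $u$ and $\bar u$ up to order $j$ and those of $b$ up to order $j-1$.

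For $(u,b)=(c,0)$, the series sums to the exact solution $-izc/(w+\mu)$, where $\mu\sim z$. Set

$$y=-\frac{izc}{w+\mu}+\sum_{j=0}^4\big(y_j-y_j|_{(c,0)}\big)z^{-j},\qquad \tilde y(z)=-\overline{y(\bar z)},$$

$$P=\Big(1-\frac{y\tilde y}z\Big)^{-1/2}\begin{pmatrix}1&\tilde y/k\\y/k&1\end{pmatrix}=I-\frac{i\sigma_3J[u]}{2k}+O(k^{-2}).$$

Let $P_0$ be this matrix for $(u,b)=(c,0)$. It diagonalizes $X$.

The residual of $y$ in (A2) is $O(z^{-4})$. It is a polynomial in the derivatives of $u,\bar u$ up to order five and those of $b$ up to order four, and it vanishes at $(c,0)$. Hence the change of frame by $P$ gives the $x$-matrix

$$-i\Omega_1\sigma_3+\Gamma_1,\qquad \Gamma_1=O(k^{-9}),$$

with $\Gamma_1$ off-diagonal. If $\|u-c\|_{C^5}+\|b\|_{C^4}\le\varepsilon\le1$, then $\Gamma_1=O(\varepsilon k^{-9})$ for $|k|\ge R$, with $R$ and the constant independent of $u$ and $b$.

The matrix $P$ is symmetric with determinant one. Therefore $\Omega_1=z+O(1)$ is a Laurent series in $z$ with real coefficients, and

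$$|\operatorname{Im}\Omega_1|\asymp|\operatorname{Im}z|\asymp|\operatorname{Im}\mu|\quad\text{for large }k .$$

Now let $u$ be an admissible solution and $b=0$. The $t$-matrix becomes $-i\Omega_2\sigma_3+\Gamma_2$, with $\Gamma_2$ off-diagonal. The zero-curvature equation gives

$$(\partial_x+2i\Omega_1)(\Gamma_2)_{12}=(\partial_t+2i\Omega_2)(\Gamma_1)_{12},$$

and a similar equation for the other entry. Since $\Omega_2=O(k^4)$, comparison of the top Laurent coefficients yields $\Gamma_2=O(k^{-7})$. Also

$$-i\Omega_2=V_{11}+V_{12}y/k+O(1)=-2i\zeta^2+O(1),$$

and $\Omega_2$ is a Laurent series in $z$ with real coefficients.

## Appendix B

*Proof of Lemma 2.* At $t=0$ write $u=|u|e^{i\vartheta}$ with $\vartheta(0)=0$. The gauge $e^{i\vartheta\sigma_3/2}$ is the identity at $x=0$. It turns the $x$-problem into that of Appendix A, with potential $|u|$ and $b=\vartheta_x/2$. These data are within $\varepsilon$ of $(c,0)$.

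Given two lines close to the ranges of $\Pi_\pm$, we define their *graph matrix*. It sends each vector $e$ in the range of $\Pi_\pm$ to the vector of the corresponding line whose $\Pi_\pm$-component is $e$. This definition does not depend on the branch of $\mu$.

Let $G^{\rm w}$ be the graph matrix of the Weyl lines at $(0,0)$. For $|k|\ge R$, let $G^\flat$ be the graph matrix of the columns of $P$ at $x=0$. Then $G^\flat=I+O(\varepsilon)$.

Suppose that $|\operatorname{Im}\mu|\ge\delta_k$. For $|k|\le2R$, diagonalize $X$ by a matrix with unit columns. Its inverse is $O(1/|\mu|)$, and the perturbation becomes $O(\varepsilon/|\mu|)$. Since $\varepsilon\le\delta^4$, estimate (A1) applies. For $|k|\ge R$, apply (A1) in the frame $P$. We obtain

$$G^{\rm w}-I=O\big(\varepsilon|\mu|^{-2}\delta^{-1}\big)\quad(|k|\le2R),\qquad G^{\rm w}-G^\flat=O\big(\varepsilon\delta^{-1}|k|^{-7}\big)\quad(|k|\ge R).$$

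Both $G^{\rm w}$ and $G^\flat$ are holomorphic on the interiors of their domains.

Let $\chi_0$ be a smooth function that vanishes near $[0,1]$ and equals $1$ on $[2,\infty)$. Put $\chi=\chi_0(|\operatorname{Im}\mu|/\delta_k)$ and $\chi_R=\chi_0(|k|/R)$, and define

$$G=\chi G^{\rm w}+(1-\chi)\big[I+\chi_R(G^\flat-I)\big].$$

We have $|\nabla\chi|\le C/(\delta|\mu|)$ for $|k|\le2R$ and $|\nabla\chi|\le C|k|^3/\delta$ for $|k|\ge2R$. On the support of $\nabla\chi$, we also have $|\mu|\ge\delta_k$. These bounds give (i).

For (ii), let $P(x,t)$ be built from the solution $u$ with $b=0$. From here on, constants may depend on the solution, on $\delta$, and on $(x,t)$. The construction gives

$$GP_0=P(0,0)\big(I+O(k^{-2})\big).$$

Integrate along the path from $(0,0)$ through $(0,t)$ to $(x,t)$. By Appendix A,

$$\Xi:=\int(\Omega_1\,dx+\Omega_2\,dt)=\mu(x+2\zeta t)-\varphi+O(k^{-2}),\qquad\varphi\in\mathbb R .$$

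We claim that

$$WGP_0=P(x,t)\big(I+O(k^{-2})\big)e^{-i\Xi\sigma_3}.\tag{B1}$$

If $|\operatorname{Im}\mu|\le2\delta_k$, then $\operatorname{Im}\Omega_1$ and $\operatorname{Im}\Omega_2$ are bounded along the path. Duhamel's formula gives $P(x,t)^{-1}WP(0,0)=e^{-i\Xi\sigma_3}+O(k^{-7})$, and (B1) follows.

If $|\operatorname{Im}\mu|\ge2\delta_k$, then the columns of $GP_0$ span the Weyl lines, and they stay on the Weyl lines along the path. In the frame $P$, estimate (A1) gives $n_1,n_2=O(k^{-7})$ there. The main component of each column satisfies a scalar linear equation, and is multiplied by $\exp(\mp i\Xi+O(k^{-2}))$. This proves (B1) in the second case.

Finally, $W_0=P_0e^{-i\mu(x+2\zeta t)\sigma_3}P_0^{-1}$. Hence (B1) gives

$$WGW_0^{-1}=P(x,t)\,e^{i\varphi\sigma_3}P_0^{-1}+O(k^{-2}),$$

which is (ii). $\square$

## References

[1] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, Berlin, 1991).

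[2] B. Guo, L. Ling, and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012); Stud. Appl. Math. **130**, 317 (2013).

[3] K. Imai, J. Phys. Soc. Jpn. **68**, 355 (1999); S. Xu, J. He, and L. Wang, J. Phys. A **44**, 305203 (2011).

[4] X.-Y. Wen, Y. Yang, and Z. Yan, Phys. Rev. E **92**, 012917 (2015).

[5] B. Yang, J. Chen, and J. Yang, J. Nonlinear Sci. **30**, 3027 (2020); B. Yang and J. Yang, Physica D **425**, 132958 (2021).

[6] N. Akhmediev, J. M. Soto-Crespo, and A. Ankiewicz, Phys. Rev. A **80**, 043818 (2009).

[7] S. A. Chin, O. A. Ashour, S. N. Nikolić, and M. R. Belić, Phys. Lett. A **380**, 3625 (2016).

[8] D. J. Kedziora, A. Ankiewicz, and N. Akhmediev, Phys. Rev. E **85**, 066601 (2012).

[9] P. G. Grinevich and P. M. Santini, arXiv:1707.05659; arXiv:1810.09247.

[10] G. Biondini and D. Mantzavinos, Phys. Rev. Lett. **116**, 043902 (2016).

[11] G. Dematteis, T. Grafke, and E. Vanden-Eijnden, arXiv:1704.01496; M. A. Garrido, R. Grande, K. M. Kurianski, and G. Staffilani, arXiv:2110.15748.

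[12] D. S. Agafontsev, arXiv:2606.01406.

[13] S. Kotani, Y. Wang, J. Xu, and S. Zhang, arXiv:2609.23324.

[14] A. G. Athanassoulis, arXiv:2611.34274.

[15] L. Molinet and T. Tanaka, arXiv:2505.20883; H. Bahouri and G. Perelman, arXiv:2609.10005.

[16] D. Bilman and P. D. Miller, Commun. Pure Appl. Math. **72**, 1722 (2019).

[17] K. T.-R. McLaughlin and P. D. Miller, Int. Math. Res. Pap. **2006**, 48673 (2006).

[18] P. Borwein and T. Erdélyi, Mathematika **43**, 413 (1996).

[19] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, Berlin, 1997).

[20] A. Kundu, J. Math. Phys. **25**, 3433 (1984).
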